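\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\rY}{\mathrm{Y}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\gge}{\geqslant}
\newcommand{\lle}{\leqslant}

\begin{document}

\title[Representations of twisted super Yangians and periplectic Yangians]{Finite-dimensional representations of twisted super Yangians and periplectic Yangians}
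\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17B37, 17B10.}
\keywords{Twisted super Yangians, periplectic Yangians, Gauss decomposition}

\begin{abstract}
We use Gauss decomposition to classify the finite-dimensional irreducible representations of the twisted super Yangians associated to the orthosymplectic Lie superalgebras, and of Nazarov's Yangians of the periplectic Lie superalgebras, in all ranks. This extends Molev's classification for Olshanski's twisted Yangians to every superspace with a nondegenerate supersymmetric form, even or odd.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The problem}
The finite-dimensional irreducible representations of Yangians are parametrized by Drinfeld polynomials \cite{Dr88}. For Olshanski's twisted Yangians \cite{Ol92}, which are attached to a vector space with a symmetric or skew-symmetric form, the corresponding classification is due to Molev \cite{Mol98}. These two theorems underlie much of the representation theory developed in \cite{Mol07}.

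On a superspace $V$, a nondegenerate supersymmetric form may be even or odd. In either case it defines an involution $\theta$ of $\gl(V)$ and a twisted current superalgebra $\gl(V)[z]^\theta$. For an even form the fixed point subalgebra is $\osp_{M|2n}$, and the Yangian deformation is the twisted super Yangian of Briot and Ragoucy \cite{BR03}. For an odd form it is the periplectic Lie superalgebra $\mathfrak p_n$, and the deformation was introduced by Nazarov in 1992 \cite{Na92}. Our goal is to classify the finite-dimensional irreducible representations of both families.

Much more is known for deformations of untwisted current superalgebras. Zhang treated $\gl_{m|n}$ \cite{Zh95,Zh96}. For the Yangians deforming $\osp_{M|2n}[z]$, Molev and Ragoucy \cite{MR24,Mol25} found necessary conditions by means of odd reflections and conjectured their sufficiency, which was recently proved by Huang and Lu \cite{HL26}. In the twisted setting, Lu \cite{Lu23} obtained classifications in certain cases for inner involutions (type AIII). None of these results covers the two families above. For even forms, \cite{BR03} sets up the highest weight theory and gives partial conditions for finite dimensionality. For odd forms, the work we know of concerns the structure of the algebra, namely the PBW theorem and the center \cite{Ke23,Na23}. To our knowledge the classification has remained open in both cases.

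\subsection{Our approach}
Our starting point is an idea of Lu, Wang and Zhang \cite{LWZ23}. To find a current presentation of the twisted Yangians of type AI, they took the Gauss decomposition of the generator matrix in an \emph{orthonormal} basis, where it does not come from a triangular decomposition. Each Schur complement then satisfies the relations of smaller rank with the spectral parameter shifted by $\frac12$, and the ratio of two consecutive diagonal factors has a reflection symmetry. We use both features to constrain highest weights.

For even forms, odd reflections reduce the problem to Molev's theorem and to one new case, $\osp_{1|2}$. Here the twisted Yangian contains an obvious copy of the twisted Yangian of $\mathfrak{sp}_2$, but the resulting condition on the highest weight is too weak. The Gauss decomposition along the non-isotropic even vector produces a second copy. The two copies give two Drinfeld polynomials, symmetric about points that differ by $\frac12$. Their ratio is the normalized highest weight, and every pair of equal degree occurs (Theorem~\ref{osp12}). The answer in general rank is Theorem~\ref{mainA}.

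For odd forms, we take the Gauss decomposition of the R-matrix itself. Its Schur complement is the periplectic R-matrix of smaller rank, again shifted by $\frac12$. This yields reflection identities for the highest weight and reduces the condition at the odd simple root to $\mathfrak p_1$. The answer is Theorem~\ref{mainB}.

In both cases sufficiency rests on Proposition~\ref{coeff}, which shows that only finitely many generators act nontrivially on a simple module with polynomial highest weight. This extends a familiar property of $\rY(\gl_N)$; cf. \cite[Chap.~3]{Mol07}. Several other ingredients are borrowed. Yangian odd reflections are due to Molev and Lu \cite{Mol22,Lu22}, and we apply them as in \cite{MR24}. Rank reduction for orthogonal and symplectic Yangians appears in \cite{AMR06,JLM18}. The use of Weyl group symmetry to bound the set of weights is standard.

\subsection{Future directions}
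We do not compute the characters of the simple modules. It would also be interesting to extend Theorem~\ref{mainA} to shifted algebras, in view of the relation between shifted twisted Yangians and finite W-algebras \cite{LPT+25}.

\subsection{Organization}
Section~\ref{sec:prelim} introduces the algebras and establishes the properties of highest weight modules common to both families. Section~\ref{sec:GD} contains the Gauss decompositions and the reductions of rank. The cases $\osp_{1|2}$ and $\mathfrak p_1$ are treated in Section~\ref{sec:low}. The classification theorems are stated and proved in Section~\ref{sec:main}.

\section{Yangians attached to a bilinear form}\label{sec:prelim}

In this section, we fix conventions, state the known results that we use, and prove a finiteness property of highest weight modules.

\subsection{Notation}
We work over $\bC$ and use the Koszul sign rule. Modules are $\bZ_2$-graded and are identified with their parity shifts. Set $\G=1+u^{-1}\bC[[u^{-1}]]$. For $\alpha,\beta\in\G$ we write $\alpha\to\beta$ if $\alpha(u)/\beta(u)=\pi(u+1)/\pi(u)$ for a monic polynomial $\pi$. We write $\alpha\Rightarrow\beta$ if in addition $\pi(u)=\pi(1-u)$.

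Let $V$ have a homogeneous basis $e_i$, $i\in I$, where $I$ is $\{\pm1,\dots,\pm N\}$ or $\{0,\pm1,\dots,\pm N\}$ with the usual order. Denote the parity of $e_i$ by $\bar i$. We consider two cases.
\begin{itemize}
\item \emph{Even case.} The vectors $e_i,e_{-i}$ have the same parity, and $e_0$ is even. Put $\theta_i=-1$ if $i<0$ and $e_i$ is odd, and $\theta_i=1$ otherwise.
\item \emph{Odd case.} Here $0\notin I$, and $e_i$ is even exactly when $i>0$. Put $\theta_i=1$ for all $i$.
\end{itemize}
The form is encoded by the supersymmetric tensor $\omega=\sum_i\theta_i\,e_i\otimes e_{-i}$. The rule $X_1\omega=X^t_2\,\omega$ defines an involutive anti-automorphism $t$ of the superalgebra $\End V$; explicitly, $E_{ij}^t=(-1)^{\bar i\bar j+\bar i}\theta_i\theta_jE_{-j,-i}$. Put
\[
P=\sum_{i,j}(-1)^{\bar j}E_{ij}\otimes E_{ji},\qquad Q=(1\otimes t)(P),\qquad \kappa=\dim V_{\bar0}-\dim V_{\bar1}.
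\]
A direct calculation gives
\begin{gather}
Q(e_k\otimes e_l)=\delta_{k,-l}(-1)^{\bar k}\theta_k\,\omega,\qquad Q^2=\kappa Q,\label{Q1}\\
X_1Q=X_2^tQ,\quad QX_1=QX_2^t,\quad PQ=Q,\quad QP=(t\otimes1)(P)=\pm Q,\label{Q2}
\end{gather}
with the upper sign in the even case and the lower sign in the odd case.

\subsection{Super Yangians}
Let $W$ be any superspace with an ordered homogeneous basis, and let $R(u)=1-P/u$. The Yangian $\rY(W)$ of $\gl(W)$ is generated by the coefficients of $T(u)=\sum E_{ij}\otimes t_{ij}(u)$, where $t_{ij}(u)=\delta_{ij}+\sum_{r\gge1}t_{ij}^{(r)}u^{-r}$ has parity $\bar i+\bar j$, subject to
\begin{equation}\label{RTT}
R(u-v)T_1(u)T_2(v)=T_2(v)T_1(u)R(u-v).
\end{equation}
It has the usual matrix coproduct, and an evaluation homomorphism $t_{ij}(u)\mapsto\delta_{ij}-(-1)^{\bar j}e_{ji}u^{-1}$ to $\mathrm U(\gl(W))$.

For any of the generator matrices $X(u)=\sum E_{ij}\otimes x_{ij}(u)$ in this paper, a \emph{highest vector} of weight $\mu=(\mu_i)$, $\mu_i\in\G$, is a nonzero homogeneous vector $\xi$ such that
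\[
x_{ij}(u)\xi=0\quad(i<j),\qquad x_{ii}(u)\xi=\mu_i(u)\xi.
\]

\begin{prop}\label{glfacts}
\begin{enumerate}
\item \cite{Go07,Zh96,Mol22} For the filtration with $\deg t_{ij}^{(r)}=r$, the algebra $\gr\,\rY(W)$ is free supercommutative on the $t_{ij}^{(r)}$. Every tuple $\lambda=(\lambda_i)$ is the highest weight of a unique simple module.
\item \cite{Dr88}, \cite[\S3.4]{Mol07} If $W$ is purely even, this module is finite-dimensional if and only if $\lambda_1\to\lambda_2\to\cdots$. If $W$ is purely odd, the arrows are reversed \emph{(}replace $u$ by $-u$\emph{)}.
\item \cite{Zh95,Mol22,Lu22} Let $W$ have basis $e_1,e_2$ with $e_1$ even and $e_2$ odd. The module is finite-dimensional if and only if $\lambda_1/\lambda_2=a/b$ for coprime monic polynomials $a,b$. It then contains a nonzero homogeneous vector killed by $t_{21}(u)$, on which $t_{11}(u)$ and $t_{22}(u)$ act by
\[
\lambda_1(u)\frac{a(u-1)}{a(u)}\qquad\text{and}\qquad\lambda_2(u)\frac{b(u-1)}{b(u)}.
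\]
\end{enumerate}
\end{prop}

\subsection{Twisted super Yangians}
In this subsection we are in the even case.

\begin{dfn}[\cite{BR03}]
The \emph{twisted super Yangian} $\Y(V)$ is generated by the coefficients of $S(u)=\sum E_{ij}\otimes s_{ij}(u)$, where $s_{ij}(u)=\delta_{ij}+\sum_{r\gge1}s_{ij}^{(r)}u^{-r}$ has parity $\bar i+\bar j$, subject to
\begin{align}
R(u-v)S_1(u)\Big(1+\frac{Q}{u+v}\Big)S_2(v)&=S_2(v)\Big(1+\frac{Q}{u+v}\Big)S_1(u)R(u-v),\label{quat}\\
S^t(-u)&=S(u)+\frac{S(u)-S(-u)}{2u}.\label{sym}
\end{align}
\end{dfn}

The algebra depends only on $(V,\omega)$. Up to signs, which we shall not need, \eqref{quat} reads
\begin{equation}\label{shape}
\begin{split}
(u^2-v^2)[s_{ij}(u),s_{kl}(v)]={}&\pm(u+v)\big(s_{kj}(u)s_{il}(v)-s_{kj}(v)s_{il}(u)\big)\\
&+(u-v)\big({\pm}s_{i,-k}(u)s_{-j,l}(v)\pm s_{k,-i}(v)s_{-l,j}(u)\big)\\
&\pm s_{k,-i}(u)s_{-j,l}(v)\pm s_{k,-i}(v)s_{-j,l}(u).
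\end{split}
\end{equation}
The last two lines are the terms involving $Q$; without them we get \eqref{RTT}. Note that every product on the right ends in $s_{il}$, $s_{-j,l}$ or $s_{-l,j}$. By \eqref{sym}, a highest weight is determined by its components $\mu_i$ with $i\gge0$, and $\mu_0(u)$ is an even series. We list only these components.

The assignment $S(u)\mapsto T(u)T^t(-u)$ defines a homomorphism $\Y(V)\to\rY(V)$ \cite{BR03}. The next two lemmas are standard; cf. \cite{BR03,Mol07}.

\begin{lem}\label{corner}
Let $V=V'\oplus V''$ be an orthogonal decomposition. The $V'$-block of a solution of \eqref{quat} \emph{(}resp. \eqref{sym}\emph{)} satisfies the same relation for $V'$. The resulting map $\Y(V')\to\Y(V)$ is injective.
\end{lem}

\begin{proof}
The projection $p$ onto $V'$ satisfies $p^t=p$. Hence $p_2Qp_1=p_1p_2Qp_1p_2$, and the first claim follows on multiplying the relations on both sides by $p_1p_2$ (resp. $p$).

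Put $\deg s_{ij}^{(r)}=r$. By \eqref{shape} and \eqref{sym}, $\gr\,\Y(V)$ is a quotient of the supercommutative algebra $F(V)$ generated by the entries of the $S^{(r)}$ subject only to $(S^{(r)})^t=(-1)^rS^{(r)}$. The image of $S^{(r)}$ in $\gr\,\rY(V)$ is $T^{(r)}+(-1)^r(T^{(r)})^t$ plus quadratic terms. By Proposition~\ref{glfacts}(1), $F(V)$ therefore embeds in $\gr\,\rY(V)$, and so $\gr\,\Y(V)=F(V)$. Finally, $F(V')\subset F(V)$.
\end{proof}

\begin{lem}\label{restrict}
A highest vector $\xi$ of weight $\lambda$ for $\rY(V)$ is a highest vector for $\Y(V)$, with $\mu_i(u)=\lambda_i(u)\lambda_{-i}(-u)$ for $i\gge0$. Hence every tuple $(\mu_i)_{i\gge0}$ with $\mu_0$ even is a highest weight for $\Y(V)$.
\end{lem}

\begin{proof}
Grade $\rY(V)$ by giving $t_{ij}^{(r)}$ degree $j-i$. Elements of positive degree kill $\xi$, so $s_{ij}(u)\xi=0$ for $i<j$. Next, $s_{ii}(u)=\sum_a\pm t_{ia}(u)t_{-i,-a}(-u)$, with sign $+$ for $a=i$. The terms with $a<i$ kill $\xi$. For $a>i\gge0$, both $t_{ia}$ and $t_{-i,a}$ kill $\xi$, so $t_{ia}(u)t_{-i,-a}(v)\xi=0$ by \eqref{RTT}. For the last claim take $\lambda_i=\mu_i$ and $\lambda_{-i}=1$ for $i>0$, and $\lambda_0=\sqrt{\mu_0}$.
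\end{proof}

If $V$ is purely even, $\Y(V)$ is Olshanski's orthogonal twisted Yangian. If $V$ is purely odd, $S(-u)$ is the generator matrix of the symplectic one. In our notation Molev's results read as follows, where $L(\mu)$ is the simple module of highest weight $\mu$.

\begin{thm}[{\cite{Mol98}, \cite[\S\S4.3--4.5]{Mol07}}]\label{molev}
For $V=\bC^{0|2}$, the module $L(\mu_1)$ is finite-dimensional if and only if $\mu_1(u)\Rightarrow\mu_1(-u)$. For $V=\bC^{M|0}$ and $m=\lfloor M/2\rfloor$, the module $L(\mu)$ is finite-dimensional if and only if the following condition $(\mathrm O_M)$ holds.
\begin{itemize}
\item For $M\lle1$ there is no condition.
\item For $M=2$, there are $\gamma\in\bC$ and a monic $\pi$ with $\pi(u)=\pi(1-u)$ and $\pi(\gamma)\ne0$ such that
\[
\frac{\mu_1(-u)}{\mu_1(u)}=\frac{\pi(u+1)(2u+1)(u-\gamma)}{\pi(u)(2u-1)(u+\gamma)}.
\]
\item For even $M\gge4$, condition $(\mathrm O_2)$ holds, and for $\alpha=\mu_1$ or $\alpha=\frac{u-\gamma+1}{u+\gamma}\mu_1$ we have $\alpha\to\mu_2\to\dots\to\mu_m$ together with $\alpha(-u)\Rightarrow\alpha(u)$ or $\frac{2u-1}{2u+1}\alpha(-u)\Rightarrow\alpha(u)$.
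\item For odd $M\gge3$, we have $\alpha\to\mu_1\to\dots\to\mu_m$ for $\alpha=\mu_0$ or $\alpha=\frac{2u}{2u+1}\mu_0$.
\end{itemize}
\end{thm}

\subsection{Periplectic Yangians}
In the odd case we write $n=N$ and set
\[
R(u,v)=1-\frac{P}{u-v}+\frac{Q}{u+v}.
\]
By \eqref{Q1} and \eqref{Q2},
\begin{equation}\label{Rprop}
\begin{gathered}
R(u,v)R(-u,-v)=1-(u-v)^{-2},\\
R_{21}(u,v)=R(-v,-u),\qquad(t\otimes1)R(u,v)=R(u,-v).
\end{gathered}
\end{equation}
Nazarov \cite{Na92} showed that
\[
R_{12}(u,v)R_{13}(u,w)R_{23}(v,w)=R_{23}(v,w)R_{13}(u,w)R_{12}(u,v).
\]
Indeed, the two sides agree at $u=\infty$, and by \eqref{Q2} and \eqref{Rprop} they have the same residues at $u=\pm v,\pm w$.

\begin{dfn}[\cite{Na92,Na23}]
The \emph{periplectic Yangian} $\X_n$ is generated by the coefficients of a matrix $T(u)$ of the same form as above, subject to
\begin{equation}\label{RTTp}
R(u,v)T_1(u)T_2(v)=T_2(v)T_1(u)R(u,v).
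\end{equation}
\end{dfn}

It has the matrix coproduct. For $z\in\bC$, the assignment $T(u)\mapsto R(u,z)$ makes $V$ into a module $V(z)$.

\begin{lem}[cf. \cite{Na23}]\label{Z}
We have $T(-u)T^t(u)=1\otimes Z(u)$ for a series $Z(u)$ with central coefficients.
\end{lem}

\begin{proof}
Put $G=T^t(u)T(-u)$ and $G'=T(-u)T^t(u)$. The residue of \eqref{RTTp} at $v=-u$ is $QG_2=G_2'Q$. Applying $t$ in the first factor gives $G_2=G_1'$, so $G=G'=1\otimes Z(u)$. Now multiply the identity
\[
R_{13}(u,w)R_{23}(-u,w)T_1(u)T_2(-u)T_3(w)=T_3(w)T_1(u)T_2(-u)R_{13}(u,w)R_{23}(-u,w)
\]
by $Q_{12}$ on the left. By \eqref{Rprop} we have $Q_{12}R_{13}(u,w)R_{23}(-u,w)=(1-(u+w)^{-2})Q_{12}$. Hence $Z(u)$ commutes with $T(w)$.
\end{proof}

The name periplectic Yangian is also used for quotients of $\X_n$ by a relation on $Z(u)$, such as $Z(u)=1$. We shall determine the action of $Z(u)$ on each simple module, so the classification applies to these quotients as well.

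\subsection{Highest weight modules}
Let $\A$ be $\Y(V)$ or $\X_n$, with generator matrix $X(u)$. The map $X(u)\mapsto f(u)X(u)$ is an automorphism for $f\in\G$, where $f$ must be even in the case of $\Y(V)$. We call the pullback of a module a \emph{twist}.

Expanding the defining relations in powers of $v^{-1}$ shows that
\begin{equation}\label{lower}
[x_{ij}(u),x_{kl}^{(r)}]\in\sum_{0\lle s<r}\ \sum_{a,b,c,d}\Big(\bC[u]\,x_{ab}(u)x_{cd}^{(s)}+\bC[u]\,x_{cd}^{(s)}x_{ab}(u)\Big),
\end{equation}
where $x^{(0)}_{cd}=\delta_{cd}$ and the polynomials have degree less than $r-s$. Define the \emph{order} of a monomial in the generators to be the sum of its superscripts. By \eqref{lower}, generators supercommute modulo terms of lower order. This gives the following.

\begin{lem}\label{span}
For any total ordering of the generators, $\A$ is spanned by the ordered monomials in which no odd generator is repeated.
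\end{lem}

Expanding instead in $u^{-1}$, we obtain in both cases
\begin{equation}\label{zero}
[X_1^{(1)},X_2(v)]=[P-Q,X_2(v)].
\end{equation}
Thus the elements $h_k=-(-1)^{\bar k}x_{kk}^{(1)}$, $1\lle k\lle N$, commute, and $x_{ij}^{(r)}$ has weight $\varepsilon_j-\varepsilon_i$ with respect to them. Here $\varepsilon_i(h_k)=\delta_{ik}-\delta_{-i,k}$. By Lemma~\ref{span}, a module generated by a highest vector $\xi$ of weight $\mu$ has top weight space $\bC\xi$. It therefore has a unique simple quotient $L(\mu)$, which depends only on $\mu$ and determines $\mu$. Let $\xi^*$ be the functional on $L(\mu)$ that takes the value $1$ on $\xi$ and vanishes on the other weight spaces.

Let $L$ be either some $L(\mu)$ or a finite-dimensional simple module. Then $L$ is the sum of its weight spaces. Choose integers $0\lle c_1\lle\dots\lle c_N$ and put $c_{-i}=-c_i$, $c_0=0$. We say that $x_{ij}^{(r)}$ has \emph{$c$-degree} $c_j-c_i$. The eigenvalues of $\sum_k c_kh_k$ on $L$ differ by integers, and there is a largest one. We call its eigenspace the \emph{layer} $L^c$.

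\begin{lem}\label{layer}
The layer $L^c$ is killed by the generators of positive $c$-degree. It is a simple module over the algebra generated by those of $c$-degree zero.
\end{lem}

\begin{proof}
The first claim is clear. For the second, write $L=\A\eta$ for a nonzero homogeneous $\eta\in L^c$, and apply Lemma~\ref{span} with the generators arranged by increasing $c$-degree.
\end{proof}

\begin{prop}\label{coeff}
For all $y,y'\in\A$ and $i,j\in I$, the series $\langle\xi^*,y\,x_{ij}(u)\,y'\xi\rangle$ lies in $\sum_{k\in I}\bC[u]\mu_k(u)$.
\end{prop}

\begin{proof}
We may take $y,y'$ to be monomials, and we use induction on the sum of their orders. For $y=y'=1$ the series is $\delta_{ij}\mu_i(u)$. In general, by \eqref{lower} and the induction hypothesis, permuting the factors of $y\,x_{ij}(u)\,y'$ changes the series only by a sign, modulo $\sum_k\bC[u]\mu_k(u)$. Choose a factor $x_{kl}^{(r)}$ of $y$ or $y'$. If $k\lle l$, move it to the right end, where it acts on $\xi$ by a scalar. If $k>l$, move it to the left end, where $\xi^*$ kills it. In both cases the claim follows by induction.
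\end{proof}

\begin{cor}\label{finite}
Suppose that all ratios $\mu_i/\mu_j$, $i,j\in I$, are rational. For $\A=\Y(V)$, suppose also that $\mu_1(u)/\mu_1(-u)$ is rational. Then, after a twist, all but finitely many generators act on $L(\mu)$ by zero.
\end{cor}

\begin{proof}
Divide the $\mu_i$ by $\mu_1(u)$ in the odd case, and by $\frac12(\mu_1(u)+\mu_1(-u))$ in the even case. They become rational, with a common denominator $\delta(u)\in\G\cap\bC[u^{-1}]$. After a further twist by $\delta(u)\delta(-u)$, they all lie in $u^{-\ell}\bC[u]$ for some $\ell$. By Proposition~\ref{coeff}, $\xi^*$ vanishes on the submodule $\A x_{ij}^{(r)}L(\mu)$ when $r>\ell$. This submodule is therefore zero.
\end{proof}

\section{Gauss decomposition and reduction of rank}\label{sec:GD}

In this section, we construct actions of Yangians of smaller rank on a given module and on its layers.

\subsection{Gauss decomposition along a non-isotropic vector}
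We are in the even case, with $0\in I$. Write $V=\bC e_0\oplus V'$, where $V'$ is spanned by the other basis vectors. With respect to this orthogonal decomposition,
\[
S(u)=\begin{bmatrix}1&0\\F(u)&1\end{bmatrix}\begin{bmatrix}d(u)&0\\0&D(u)\end{bmatrix}\begin{bmatrix}1&E(u)\\0&1\end{bmatrix}.
\]
Thus $d(u)=s_{00}(u)$, and $D(u)^{-1}$ is the $V'$-block of $S(u)^{-1}$. The entries of $D(u)$ are
\begin{equation}\label{Dab}
D_{ab}(u)=s_{ab}(u)\pm s_{a0}(u)d(u)^{-1}s_{0b}(u).
\end{equation}

We shall use the following part of \cite[Lemma~4.1]{LWZ23}. For a purely even plane with an orthonormal basis, the coefficients of the two diagonal Gauss factors $d_1(u),d_2(u)$ commute, and
\begin{equation}\label{LWZ}
d_1(u)^{-1}d_2(u)=d_1(-u-1)^{-1}d_2(-u-1).
\end{equation}
The next proposition is a super version of results in \cite[\S\S2--3]{LWZ23}, and we follow the arguments given there.

\begin{prop}\label{schur}
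The matrix $H(u)=d(u-\frac12)^{-1}D(u-\frac12)$ satisfies the defining relations of $\Y(V')$.
\end{prop}

\begin{proof}
We first prove \eqref{quat}. Since $(1+Q/x)^{-1}=1-Q/(x+\kappa)$ and $R(x)^{-1}$ is proportional to $R(-x)$, inverting \eqref{quat} shows that the operation $S(u)\mapsto S(-u-\frac\kappa2)^{-1}$ preserves it. Apply this operation, take the $V'$-block, and apply the operation for $V'$, whose superdimension is $\kappa-1$. The result is $D(u-\frac12)$, which therefore satisfies \eqref{quat}.

Let $p,p'$ be the projections onto $\bC e_0$ and $V'$. Rewrite \eqref{quat} as
\[
S_2(v)^{-1}R(u-v)S_1(u)\Big(1+\frac{Q}{u+v}\Big)=\Big(1+\frac{Q}{u+v}\Big)S_1(u)R(u-v)S_2(v)^{-1}
\]
and multiply by $p_1p_2'$ on both sides. We have $Qp_1p_2'=p_1p_2'Q=0$ and $p_1Pp_2'=p_2'Pp_1=0$. It follows that $d(u)$ commutes with the entries of $D(v)^{-1}$. The $\bC e_0$-block of \eqref{quat} gives $[d(u),d(v)]=0$. Hence $H(u)$ satisfies \eqref{quat}.

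To prove \eqref{sym}, enlarge $V$ and $V'$ by an even vector $e_*$, replacing $\omega$ by $\omega+e_*\otimes e_*$. By \eqref{Dab}, the old matrix $H(u)$ is a block of the new one. By Lemma~\ref{corner} it suffices to treat the new one, which satisfies \eqref{quat} by the argument just given. Its $(*,*)$ entry $h(u)$ satisfies $h(u)=h(-u)$, by \eqref{LWZ} for the plane $\bC e_0\oplus\bC e_*$.

Put $G(u)=H^t(u)-H(u)/2u$. By \eqref{Q2}, the residue of \eqref{quat} at $v=-u$ is
\[
G_2(u)QH_2(-u)=H_2(-u)QG_2(u).
\]
Applying $t$ in the first factor and cancelling $P$, we get $G_1(u)H_2(-u)=H_1(-u)G_2(u)$. The $(*,*)$ entry in the first factor is
\[
\Big(1-\frac1{2u}\Big)h(u)H(-u)=h(-u)G(u).
\]
Cancelling $h(u)=h(-u)$ and replacing $u$ by $-u$ gives \eqref{sym}.
\end{proof}

\subsection{Layers and odd reflections}
We remain in the even case, now with $I$ of either kind and any parities of $e_1,\dots,e_N$. Let $V_k$ be the span of the $e_i$ with $|i|\lle k$.

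\begin{lem}\label{hweven}
Every finite-dimensional simple $\Y(V)$-module $L$ is isomorphic to some $L(\mu)$.
\end{lem}

\begin{proof}
Take $c_i=i$. On $L^c$, relation \eqref{shape} gives $[s_{ii}(u),s_{jj}(v)]=0$ for $0\lle i<j$, and $(u-v\pm1)[s_{ii}(u),s_{ii}(v)]=0$ for $i>0$. We also have $[s_{00}(u),s_{00}(v)]=0$. By \eqref{sym}, all diagonal generators thus commute on $L^c$. A common homogeneous eigenvector is a highest vector.
\end{proof}

\begin{lem}\label{levi}
Let $L=L(\mu)$.
\begin{enumerate}
\item For $0\lle k\lle N$, the subspace $\Y(V_k)\xi$ is the simple $\Y(V_k)$-module of highest weight $(\mu_i)_{0\lle i\lle k}$.
\item Let $1\lle i<N$. Put $c_{i+1}=i$, and $c_j=j$ for the other $j>0$. The series $s_{ab}(u)$ with $a,b\in\{i,i+1\}$ make $L^c$ into the simple $\rY(\bC e_i\oplus\bC e_{i+1})$-module of highest weight $(\mu_i,\mu_{i+1})$. For $j\gge0$ with $j\neq i,i+1$, the series $s_{jj}(u)$ acts on $L^c$ as $\mu_j(u)$.
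\end{enumerate}
\end{lem}

\begin{proof}
For (1) take $c_j=0$ for $1\lle j\lle k$ and $c_j=j$ for $j>k$. Let $J$ be $\{a\in I:|a|\lle k\}$ in (1) and $\{i,i+1\}$ in (2). By \eqref{sym}, the algebra in Lemma~\ref{layer} is generated by the coefficients of the $s_{ab}(u)$ with $a,b\in J$ and of the $s_{jj}(u)$ with $j\gge0$, $j\notin J$.

If $j$ is larger than the elements of $J$, the products in \eqref{shape} for $[s_{ab}(u),s_{jj}(v)]$ end in $s_{aj}$, $s_{-b,j}$ or $s_{-j,b}$. If $j$ is smaller, those for $[s_{jj}(u),s_{ab}(v)]$ end in $s_{jb}$, $s_{-j,b}$ or $s_{-b,j}$. All of these have positive $c$-degree. So $s_{jj}(u)$ commutes with the $J$-block on $L^c$, and it acts as $\mu_j(u)$ on the subspace generated from $\xi$ by that block. By Lemma~\ref{layer}, this subspace is $L^c$, and it is simple for the $J$-block alone.

Finally, in (2) the last two lines of \eqref{shape} vanish on $L^c$ when all four indices lie in $J$. Hence the $J$-block satisfies \eqref{RTT} there.
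\end{proof}

\begin{cor}\label{oddrefl}
Suppose that $i\gge1$, that $e_i$ is even and $e_{i+1}$ is odd, and that $\mu_i/\mu_{i+1}=a/b$ with $a,b$ coprime and monic. Relabel the basis by interchanging $e_{\pm i}$ with $e_{\pm(i+1)}$. Then $L(\mu)$ is a highest weight module for the new ordering, with
\[
\mu_i'(u)=\mu_{i+1}(u)\frac{b(u-1)}{b(u)},\qquad\mu_{i+1}'(u)=\mu_i(u)\frac{a(u-1)}{a(u)},
\]
and $\mu'_j=\mu_j$ for the other $j\gge0$.
\end{cor}

\begin{proof}
In the layer of Lemma~\ref{levi}(2), take the vector given by Proposition~\ref{glfacts}(3). It is killed by the generators of positive $c$-degree, by $s_{i+1,i}(u)$, and hence by $s_{-i,-i-1}(u)$ in view of \eqref{sym}. These are exactly the entries above the diagonal in the new ordering. The eigenvalues are read off from the same two statements.
\end{proof}

\subsection{Gauss decomposition of the periplectic R-matrix}\label{subsec:R}
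We pass to the odd case. Let $A(u)$ and $D(u)$ be the blocks of $T(u)$ with both indices positive and both indices negative, respectively. The matrix $A(u)$ satisfies \eqref{RTT}, since the projection onto $V_{\bar0}\otimes V_{\bar0}$ annihilates $Q$ from either side.

\begin{lem}\label{hwodd}
Let $L$ be some $L(\mu)$ or a finite-dimensional simple $\X_n$-module, and let $c=(1,\dots,1)$. Then $A(u)$ makes $L^c$ into a simple $\rY(V_{\bar0})$-module. In particular, every finite-dimensional simple $\X_n$-module is isomorphic to some $L(\mu)$.
\end{lem}

\begin{proof}
The series $Z(u)$ acts on $L$ by a scalar series. The entries $t_{ij}(u)$ with $i<0<j$ kill $L^c$, so Lemma~\ref{Z} gives $A(-u)D^t(u)=Z(u)$ on $L^c$. Thus $D(u)$ is expressed there through $A(u)$, and Lemma~\ref{layer} gives the first claim. If $L$ is finite-dimensional, the simple $\rY(V_{\bar0})$-module $L^c$ has a one-dimensional top weight space. A vector spanning it is a highest vector for $\X_n$.
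\end{proof}

Now let $L=L(\mu)$ and $c=(0,\dots,0,1)$. Let $V'$ be the span of the $e_i$ with $|i|<n$, and let $P',Q'$ be the operators $P,Q$ for $V'$. Denote by $p_-,p_0,p_+$ the coordinate projections of $V\otimes V$ onto
\[
\bC\,e_{-n}\otimes e_n,\qquad V'\otimes V',\qquad\bC\,e_n\otimes e_{-n}.
\]
Their sum commutes with $R=R(u,v)$. Put
\[
X=T_1(u)T_2(v),\qquad Y=T_2(v)T_1(u),
\]
and write $X_{ab}=p_aXp_b$, and so on, for $a,b$ in the ordered set $\{-,0,+\}$.

The entries of $X_{ab}$ and $Y_{ab}$ have $c$-degree zero, and we regard them as operators on $L^c$. Then $X_{ab}=0$ for $a>b$ and $Y_{ab}=0$ for $a<b$, because in these blocks the right-hand factor of each entry has positive $c$-degree. Hence $RX=YR$ implies
\begin{align}
R_{--}X_{--}&=Y_{--}R_{--},\label{b1}\\
R_{--}X_{-0}+R_{-0}X_{00}&=Y_{--}R_{-0},\label{b2}\\
R_{0-}X_{--}&=Y_{0-}R_{--}+Y_{00}R_{0-},\label{b3}\\
R_{0-}X_{-0}+R_{00}X_{00}&=Y_{0-}R_{-0}+Y_{00}R_{00}.\label{b4}
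\end{align}
Put $s=u+v$. By \eqref{Q1},
\begin{equation}\label{Rblocks}
R_{--}=\frac{s-1}{s}\,p_-,\qquad R_{-0}=\frac{Q_{-0}}s,\qquad R_{0-}=\frac{Q_{0-}}s,\qquad Q_{0-}Q_{-0}=-Q'.
\end{equation}

\begin{prop}\label{reduce}
Let $n\gge2$. The $V'$-block of $T(u+\frac12)$ defines an action of $\X_{n-1}$ on $L^c$. Moreover,
\begin{equation}\label{step}
\mu_{-n}(u)\mu_n(1-u)=\mu_{-n+1}(u)\mu_{n-1}(1-u).
\end{equation}
\end{prop}

\begin{proof}
Solve \eqref{b2} and \eqref{b3} for $X_{-0}$ and $Y_{0-}$, and substitute in \eqref{b4}. The terms containing $X_{--}$ and $Y_{--}$ cancel by \eqref{b1}. What remains is $R'X_{00}=Y_{00}R'$, where $R'$ is the Schur complement
\[
R'=R_{00}-R_{0-}R_{--}^{-1}R_{-0}=1-\frac{P'}{u-v}+\frac{Q'}{s}+\frac{Q'}{s(s-1)}=1-\frac{P'}{u-v}+\frac{Q'}{u+v-1}.
\]
This is the R-matrix of $V'$ at $(u-\frac12,v-\frac12)$, which proves the first claim.

Multiply \eqref{b2} by $sQ_{0-}$ and set $v=1-u$. On $\xi$ this gives $Q'X_{00}=\mu_{-n}(u)\mu_n(v)Q'$. Evaluate both sides on $e_{-k}\otimes e_k\otimes\xi$ with $k=n-1$. For $|l|\lle k$ we have $t_{lk}(v)\xi=\delta_{lk}\mu_k(v)\xi$, and $Q'(e_i\otimes e_k)=0$ unless $i=-k$. So the left side is $\mu_{-k}(u)\mu_k(v)\,Q'(e_{-k}\otimes e_k)\otimes\xi$, and \eqref{step} follows.
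\end{proof}

\section{Representations in rank one}\label{sec:low}

In this section, we treat the two rank one cases that are not covered by Proposition~\ref{glfacts} and Theorem~\ref{molev}.

\subsection{The orthosymplectic case}
Let $V=\bC^{1|2}$, with $e_0$ even and $e_{\pm1}$ odd.

\begin{thm}\label{osp12}
The $\Y(V)$-module $L(\mu_0,\mu_1)$ is finite-dimensional if and only if there are monic polynomials $p,q$, not necessarily coprime, such that
\begin{equation}\label{pq}
\frac{\mu_1(u)}{\mu_0(u)}=\frac{p(u)}{q(u)},\qquad p(u)=p(-u-1),\qquad q(u)=q(-u).
\end{equation}
\end{thm}

\begin{proof}
Suppose that the module is finite-dimensional, and put $g=\mu_1/\mu_0$. The algebra $\Y(\bC^{0|2})$ acts on it in two ways: through the $V'$-block of $S(u)$, and through the matrix $H(u)$ of Proposition~\ref{schur}. Since $s_{01}(u)\xi=0$, formula \eqref{Dab} shows that $\xi$ is a highest vector for both actions. Its weights are $\mu_1(u)$ and $g(u-\frac12)$, respectively.

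Apply Theorem~\ref{molev} to the simple quotients of the two modules generated by $\xi$. As $\mu_0$ is even, we obtain monic polynomials $\pi_j$ with $\pi_j(u)=\pi_j(1-u)$ and
\[
\frac{g(u)}{g(-u)}=\frac{\pi_1(u+1)}{\pi_1(u)},\qquad\frac{g(u-\frac12)}{g(-u-\frac12)}=\frac{\pi_2(u+1)}{\pi_2(u)}.
\]
Set $p(u)=\pi_1(u+1)$ and $q(u)=\pi_2(u+\frac12)$. These have the symmetries in \eqref{pq}, and the two equations become
\[
\frac{g(u)}{g(-u)}=\frac{p(u)}{p(-u)},\qquad\frac{g(u)}{g(-u-1)}=\frac{q(-u-1)}{q(u)}.
\]
Therefore $gq/p\in\bC((u^{-1}))$ is invariant under $u\mapsto-u$ and $u\mapsto-u-1$, and so under $u\mapsto u+1$. Such a series is constant. Its leading coefficient is $1$, so $g=p/q$.

For the converse, let $a,b\in\bC$. Take the one-dimensional module $\bC\eta$ over $\gl(V)_{\bar0}=\gl_1\oplus\gl_2$ on which $e_{11}=e_{-1,-1}=a$ and $e_{00}=1-b$. Let $e_{0,\pm1}$ act by zero and induce to $\gl(V)$. In the resulting four-dimensional module, the vector $e_{10}\eta$ is killed by $e_{10}$, $e_{1,-1}$ and $e_{0,-1}$. Under the evaluation homomorphism it is thus a highest vector for $\rY(V)$, with
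\[
\lambda_{-1}=1+au^{-1},\qquad\lambda_0=1+bu^{-1},\qquad\lambda_1=1+(a+1)u^{-1}.
\]
By Lemma~\ref{restrict}, its weight for $\Y(V)$ satisfies
\[
\frac{\mu_1(u)}{\mu_0(u)}=\frac{(u+a+1)(u-a)}{(u+b)(u-b)}.
\]
The polynomials in \eqref{pq} have the same even degree, so $p/q$ is a product of such fractions. Highest weights for $\rY(V)$ multiply under tensor products. Hence a tensor product of these modules, restricted to $\Y(V)$ and twisted by a suitable even series, contains a highest vector of weight $(\mu_0,\mu_1)$.
\end{proof}

\begin{rem}
The second action cannot be omitted. The weight $(\mu_0,\mu_1)=(1,1-u^{-2})$ is rational and satisfies $\mu_1(u)\Rightarrow\mu_1(-u)$. But \eqref{pq} would force $p$ to be even, hence periodic, and then $p=q=1$. So this module is infinite-dimensional.
\end{rem}

\subsection{The periplectic case}

\begin{prop}\label{p1}
Let $(\mu_{-1},\mu_1)$ be a highest weight for $\X_1$, and put $g=\mu_1/\mu_{-1}$. Then $g(u)=g(1-u)$. If $L(\mu)$ is finite-dimensional, then $g$ is rational.
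\end{prop}

\begin{proof}
We use the notation of \S\ref{subsec:R}, where now $p_0=0$ and $L^c=\bC\xi$. The $(-,+)$ block of $RX=YR$ is
\[
R_{--}X_{-+}+R_{-+}X_{++}=Y_{--}R_{-+}.
\]
The operator $R_{-+}$ sends $e_1\otimes e_{-1}$ to $\big(\frac1{u+v}-\frac1{u-v}\big)e_{-1}\otimes e_1$. Together with \eqref{Rblocks}, this gives
\[
\pm(u-v)(u+v-1)\,t_{-1,1}(u)t_{1,-1}(v)\xi=2v\,\mu_{-1}(u)\mu_{-1}(v)\big(g(u)-g(v)\big)\xi.
\]
Setting $v=1-u$ proves the symmetry of $g$.

If $L(\mu)$ is finite-dimensional, then $\langle\xi^*,t_{-1,1}(u)t_{1,-1}(v)\xi\rangle$ is a finite sum of products of a series in $u$ and a series in $v$. By the last identity, the same is true of
\[
\frac{g(u)-g(v)}{u-v}=-\sum_{a,b\gge1}g_{a+b-1}u^{-a}v^{-b},\qquad\text{where }g(u)=1+\sum_{a\gge1}g_au^{-a}.
\]
So the Hankel matrix $(g_{a+b-1})$ has finite rank. The $g_a$ then satisfy a linear recurrence, and $g$ is rational.
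\end{proof}

\section{Classification of finite-dimensional irreducible representations}\label{sec:main}

In this section, we state the two classification theorems and then prove them.

\subsection{Main results}
Let $V=\bC^{M|2n}$ carry an even form, with $n\gge1$. Put $m=\lfloor M/2\rfloor$ and $N=m+n$. Choose the basis so that $e_1,\dots,e_m$ are even and $e_{m+1},\dots,e_N$ are odd. Consider tuples $\mu=(\mu_i)_{i\gge0}$ in $\G$, where $\mu_0$ is even and is present only for odd $M$.

Suppose that $\mu_i/\mu_{i+1}$ is rational for $1\lle i\lle m$. We then define
\begin{equation}\label{nu}
\nu_{m+1}=\mu_{m+1},\qquad\nu_i(u)=\nu_{i+1}(u)\frac{b_i(u-1)}{b_i(u)}\quad(i=m,\dots,1),
\end{equation}
where $b_i$ is the monic denominator of $\mu_i/\nu_{i+1}$ in lowest terms.

\begin{thm}[Classification for twisted super Yangians]\label{mainA}
The finite-dimensional simple $\Y(\bC^{M|2n})$-modules are exactly the pairwise non-isomorphic modules $L(\mu)$ such that:
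\begin{enumerate}
\item $(\mu_i)_{0\lle i\lle m}$ satisfies condition $(\mathrm O_M)$ of Theorem~\ref{molev};
\item $\mu_N\to\mu_{N-1}\to\dots\to\mu_{m+1}$;
\item $\mu_m/\mu_{m+1}$ is rational, if $m\gge1$;
\item for even $M$, we have $\nu_1(u)\Rightarrow\nu_1(-u)$; for odd $M$, we have $\nu_1/\mu_0=p/q$ with monic polynomials satisfying $p(u)=p(-u-1)$ and $q(u)=q(-u)$.
\end{enumerate}
\end{thm}

Conditions (1) and (3) ensure that $\nu_1$ is defined.

\begin{thm}[Classification for periplectic Yangians]\label{mainB}
The finite-dimensional simple $\X_n$-modules are in bijection with the tuples $(f;P_1,\dots,P_{n-1};p,q)$, where $f\in\G$, the $P_i$ are monic polynomials, and $p,q$ are coprime monic polynomials of equal degree with
\[
p(u)=p(n-u),\qquad q(u)=q(n-u).
\]
The module attached to such a tuple is $L(\mu)$, where $\mu_1=f$, $\mu_1/\mu_{-1}=p/q$, and
\[
\frac{\mu_i(u)}{\mu_{i+1}(u)}=\frac{P_i(u+1)}{P_i(u)},\qquad\frac{\mu_{-i-1}(u)}{\mu_{-i}(u)}=\frac{P_i(n-i+1-u)}{P_i(n-i-u)}\qquad(1\lle i<n).
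\]
The central series $Z(u)$ acts on it as $\mu_n(-u)\mu_{-n}(u)$.
\end{thm}

In particular, the finite-dimensional simple modules over $\X_n/(Z(u)-1)$ are those in the list with $\mu_n(-u)\mu_{-n}(u)=1$.

\subsection{Proof for twisted super Yangians}

\begin{proof}[Proof of Theorem~\ref{mainA}]
By Lemmas~\ref{restrict} and~\ref{hweven}, $L=L(\mu)$ exists for every $\mu$, and every finite-dimensional simple module has this form. We first interpret the four conditions. By Lemma~\ref{levi}(1) and Theorem~\ref{molev}, condition (1) says that $\Y(V_m)\xi$ is finite-dimensional. By Proposition~\ref{glfacts}, conditions (2) and (3) say that the layers in Lemma~\ref{levi}(2) with $i\gge\max(m,1)$ are finite-dimensional.

Assume (1)--(3), and apply Corollary~\ref{oddrefl} for $i=m,\dots,1$ in turn. This moves $e_{m+1}$ to the first place. It gives a highest vector $\xi'\in L$ for the new ordering, whose weight has first component $\nu_1$ and the same $\mu_0$. Let $U$ be spanned by $e_{\pm(m+1)}$ in the original labelling, together with $e_0$ if $M$ is odd. By Lemma~\ref{levi}(1) and Theorems~\ref{molev} and~\ref{osp12}, condition (4) says that $\Y(U)\xi'$ is finite-dimensional. Thus all four conditions are necessary.

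Now assume (1)--(4). All ratios $\mu_i(\pm u)/\mu_j(u)$ with $i,j\gge0$ are then rational. By \eqref{sym}, Corollary~\ref{finite} applies. After a twist, only finitely many generators act nontrivially on $L$. Write
\[
h=h'+h'',\qquad h'=\sum_{k=1}^mkh_k,\qquad h''=\sum_{k=m+1}^Nkh_k.
\]
The module $L$ is spanned by monomials in finitely many generators applied to $\xi$, and each of these generators lowers the eigenvalue of $h$ by at least $1$. It therefore suffices to bound the real parts of the eigenvalues of $h$ from below.

\medskip
{\bf Claim 1.} The operator $h'$ has finitely many eigenvalues on $L$.

In Lemma~\ref{span}, put the odd generators first, then those with $\bar i=\bar j=1$, and then those with $\bar i=\bar j=0$. The last group takes $\xi$ into the finite-dimensional space $\Y(V_m)\xi$. The middle group commutes with $h'$. Only finitely many ordered monomials in the first group act nontrivially, as no generator is repeated. This proves the claim.

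\medskip
{\bf Claim 2.} The set of eigenvalues of $h''$ on $L$ is stable under negation.

By \eqref{zero} and \eqref{sym}, the $s_{ij}^{(1)}$ with $\bar i=\bar j=1$ give an action of $\mathfrak{sp}_{2n}$, whose adjoint action on $\Y(V)$ is locally finite. Its simple roots are $\varepsilon_{i+1}-\varepsilon_i$, for $m<i<N$, and $2\varepsilon_{m+1}$. Each of the corresponding subalgebras $\mathfrak{sl}_2$ preserves a nonzero finite-dimensional subspace of $L$. For the former roots this is a layer, by (2). For the last one it is $\Y(U)\xi'$, by (4). The vectors that are locally finite for one such subalgebra form a $\Y(V)$-submodule, which must be all of $L$. Hence the set of weights of $L$ is stable under the Weyl group of $\mathfrak{sp}_{2n}$. This group contains $-1$, which proves the claim.

\medskip
The real parts of the eigenvalues of $h$ are bounded above. By Claim 1 the same holds for $h''$, and by Claim 2 those of $h''$ are bounded below. By Claim 1 again, those of $h$ are bounded below.
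\end{proof}

\subsection{Proof for periplectic Yangians}
We first determine which highest weights occur.

\begin{prop}\label{exist}
A tuple $(\mu_i)_{i\in I}$ is a highest weight for $\X_n$ if and only if
\begin{align}
\mu_{-i-1}(u)\mu_{i+1}(n-i-u)&=\mu_{-i}(u)\mu_i(n-i-u)\qquad(1\lle i<n),\label{c1}\\
\mu_1(u)\mu_{-1}(n-u)&=\mu_1(n-u)\mu_{-1}(u).\label{c2}
\end{align}
\end{prop}

\begin{proof}
Let $\mu$ be a highest weight. Iterating Proposition~\ref{reduce}, we see that $\big(\mu_j(u+\frac{n-k}2)\big)_{|j|\lle k}$ is a highest weight for $\X_k$. Then \eqref{step} for $k=i+1$ gives \eqref{c1}, and Proposition~\ref{p1} gives \eqref{c2}.

For the converse, let $\Lambda$ be the set of all highest weights. It is closed under twists and, by the coproduct, under componentwise multiplication.

\medskip
{\bf Claim 1.} The set $\Lambda$ is defined by polynomial equations in the coefficients of the $\mu_i$.

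Give $t_{ij}^{(r)}$ degree $j-i$. Let $\A_0$ be the degree zero part of $\X_n$, and let $J$ be the left ideal generated by the generators of positive degree. By Lemma~\ref{span}, $J$ contains all elements of positive degree, so $J\A_0\subset J$. By the same lemma, the algebra $B=\A_0/(\A_0\cap J)$ is generated by the $t_{ii}^{(r)}$. A highest vector defines a character of $B$. Conversely, a character gives a graded module $(\X_n/J)\otimes_B\bC$, whose degree zero part is spanned by a highest vector. So $\Lambda$ is the set of characters of $B$, which proves the claim.

\medskip
{\bf Claim 2.} For $z\in\bC$ and $1\lle k\lle n$, the set $\Lambda$ contains the tuple with
\[
\mu_i(u)=1-\frac1{u-z},\qquad\mu_{-i}(u)=1-\frac1{u+z-k+1}\qquad(n-k<i\lle n)
\]
and all other components equal to $1$.

Consider $V(z)\otimes V(z-1)\otimes\dots\otimes V(z-k+1)$. Its subspace $V_{\bar0}^{\otimes k}$ is killed by the $t_{ij}(u)$ with $i<0<j$. Label the matrix factor by $0$. On this subspace,
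\begin{align*}
A(u)&=\Big(1-\frac{P_{01}}{u-z}\Big)\cdots\Big(1-\frac{P_{0k}}{u-z+k-1}\Big),\\
D^t(u)&=\Big(1-\frac{P_{0k}}{u+z-k+1}\Big)\cdots\Big(1-\frac{P_{01}}{u+z}\Big).
\end{align*}
On antisymmetric tensors we have $P_{0a}P_{0b}=-P_{0b}$ for $a\neq b$. By induction on the number of factors, the two products restrict there to
\[
1-\frac{\sum_aP_{0a}}{u-z}\qquad\text{and}\qquad1-\frac{\sum_aP_{0a}}{u+z-k+1}.
\]
Hence $e_{n-k+1}\wedge\dots\wedge e_n$ is a highest vector of the required weight.

\medskip
The finite products of the series $1-(u-z)^{-1}$ are Zariski dense in every finite truncation of $\G$. Indeed, their closure is a closed submonoid of a commutative unipotent group, hence a subgroup. Its Lie algebra contains
\[
\log\Big(1-\frac1{u-z}\Big)=-\sum_{r\gge1}\frac{(z+1)^r-z^r}{r}\,u^{-r}
\]
for all $z$, and these elements span the whole Lie algebra.

Put $\zeta(u)=\mu_1(u)\mu_{-1}(n-u)$. The solutions of \eqref{c1}--\eqref{c2} with $\zeta=1$ are parametrized polynomially by the $n$ arbitrary series $\mu_1,\mu_2/\mu_1,\dots,\mu_n/\mu_{n-1}$. Each tuple in Claim 2 is such a solution, with one parameter equal to $1-(u-z)^{-1}$ and the others equal to $1$. Their products are therefore dense, and by Claim 1 every solution with $\zeta=1$ lies in $\Lambda$. For a general solution, \eqref{c2} says that $\zeta(u)=\zeta(n-u)$. It is then the twist by $\sqrt\zeta$ of a solution with $\zeta=1$.
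\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainB}]
Let $L$ be a finite-dimensional simple module. By Lemma~\ref{hwodd} and Proposition~\ref{glfacts}(2), we have $L=L(\mu)$ with $\mu_1\to\dots\to\mu_n$. This determines $f$ and the $P_i$, and the formula for $\mu_{-i-1}/\mu_{-i}$ is \eqref{c1}. Iterating Proposition~\ref{reduce}, we obtain a finite-dimensional $\X_1$-module of highest weight $\mu_{\pm1}(u+\frac{n-1}2)$. By Proposition~\ref{p1}, the ratio $\mu_1/\mu_{-1}$ is rational and invariant under $u\mapsto n-u$. It is thus a rational function of $u(u-n)$ with value $1$ at infinity, which determines $p$ and $q$.

Conversely, a tuple as in the theorem defines a solution $\mu$ of \eqref{c1}--\eqref{c2}, so $L=L(\mu)$ exists by Proposition~\ref{exist}. For $c=(1,\dots,1)$ the layer $L^c$ is finite-dimensional, by Lemma~\ref{hwodd} and Proposition~\ref{glfacts}(2). The generators of negative $c$-degree are all odd. By Lemma~\ref{span}, $L$ is spanned by the images of $L^c$ under ordered products of distinct such generators. All ratios $\mu_i/\mu_j$ are rational, so by Corollary~\ref{finite} only finitely many of these products are nonzero after a twist. Hence $L$ is finite-dimensional.

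Finally, the $(n,n)$ entry of the identity in Lemma~\ref{Z} is $Z(u)=\sum_a\pm t_{na}(-u)t_{-n,-a}(u)$. Only the term $a=n$ is nonzero on $\xi$, and it gives $\mu_n(-u)\mu_{-n}(u)$.
\end{proof}

\begin{thebibliography}{LPT+25}

\bibitem[AMR06]{AMR06} D. Arnaudon, A. Molev and E. Ragoucy, \emph{On the R-matrix realization of Yangians and their representations}, Ann. Henri Poincar\'e \textbf{7} (2006), 1269--1325.

\bibitem[BR03]{BR03} C. Briot and E. Ragoucy, \emph{Twisted superYangians and their representations}, J. Math. Phys. \textbf{44} (2003), 1252--1275.

\bibitem[Dr88]{Dr88} V. Drinfeld, \emph{A new realization of Yangians and of quantum affine algebras}, Soviet Math. Dokl. \textbf{36} (1988), 212--216.

\bibitem[Go07]{Go07} L. Gow, \emph{Gauss decomposition of the Yangian $Y(\gl_{m|n})$}, Comm. Math. Phys. \textbf{276} (2007), 799--825.

\bibitem[HL26]{HL26} B. Huang and K. Lu, \emph{Finite-dimensional irreducible representations of the super Yangians of types B and D}, arXiv:2612.03857.

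\bibitem[JLM18]{JLM18} N. Jing, M. Liu and A. Molev, \emph{Isomorphism between the R-matrix and Drinfeld presentations of Yangian in types B, C and D}, Comm. Math. Phys. \textbf{361} (2018), 827--872.

\bibitem[Ke23]{Ke23} B. Kettle, \emph{Orthosymplectic, periplectic, and twisted super Yangians}, PhD thesis, University of Alberta, 2023.

\bibitem[Lu22]{Lu22} K. Lu, \emph{A note on odd reflections of super Yangian and Bethe ansatz}, Lett. Math. Phys. \textbf{112} (2022).

\bibitem[Lu23]{Lu23} K. Lu, \emph{Twisted super Yangians of type AIII and their representations}, arXiv:2311.16373.

\bibitem[LPT+25]{LPT+25} K. Lu, Y.-N. Peng, L. Tappeiner, L. Topley and W. Wang, \emph{Shifted twisted Yangians and finite W-algebras of classical type}, arXiv:2505.03316.

\bibitem[LWZ23]{LWZ23} K. Lu, W. Wang and W. Zhang, \emph{A Drinfeld type presentation of twisted Yangians}, arXiv preprint, August 2023.

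\bibitem[Mol98]{Mol98} A. Molev, \emph{Finite-dimensional irreducible representations of twisted Yangians}, J. Math. Phys. \textbf{39} (1998), 5559--5600.

\bibitem[Mol07]{Mol07} A. Molev, \emph{Yangians and classical Lie algebras}, Math. Surveys Monogr. \textbf{143}, AMS, 2007.

\bibitem[Mol22]{Mol22} A. Molev, \emph{Odd reflections in the Yangian associated with $\gl(m|n)$}, Lett. Math. Phys. \textbf{112} (2022).

\bibitem[Mol25]{Mol25} A. Molev, \emph{Representations of the super-Yangian of type $D(n,m)$}, 2025.

\bibitem[MR24]{MR24} A. Molev and E. Ragoucy, \emph{Representations of the super-Yangian of type $B(n,m)$}, J. Algebra (2024).

\bibitem[Na92]{Na92} M. Nazarov, \emph{Yangians of the ``strange'' Lie superalgebras}, in: Quantum Groups, Lecture Notes in Math. \textbf{1510}, Springer, 1992, 90--97.

\bibitem[Na23]{Na23} M. Nazarov, \emph{Yangian of the periplectic Lie superalgebra}, arXiv preprint, 2023.

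\bibitem[Ol92]{Ol92} G. Olshanski, \emph{Twisted Yangians and infinite-dimensional classical Lie algebras}, in: Quantum Groups, Lecture Notes in Math. \textbf{1510}, Springer, 1992.

\bibitem[Zh95]{Zh95} R. B. Zhang, \emph{Representations of super Yangian}, J. Math. Phys. \textbf{36} (1995), 3854--3865.

\bibitem[Zh96]{Zh96} R. B. Zhang, \emph{The $\gl(M|N)$ super Yangian and its finite-dimensional representations}, Lett. Math. Phys. \textbf{37} (1996), 419--434.

\end{thebibliography}

\end{document}
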